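\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{algorithm,algorithmic}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\caA}{\mathcal{A}}
\newcommand{\caD}{\mathcal{D}}
\newcommand{\caP}{\mathcal{P}}
\newcommand{\caY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\CVaR}{CVaR}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Div}{Div}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\ip}{\langle}{\rangle}
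\allowdisplaybreaks

\title{Online Risk-Averse Submodular Maximization at the Optimal Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the optimal convergence rate for maximizing the conditional value at risk (CVaR) of a monotone stochastic submodular function from a stream of $T$ i.i.d.\ samples.
For continuous DR-submodular functions with gradient bound $G$, a feasible set of diameter $D$, and risk level $\alpha$, we give a polynomial-time $(1-1/e)$-approximation with additive error $O((GD+1)/\sqrt{\alpha T})$ that holds one sample at a time.
The previous online rate was $O(T^{-1/4})$, depended on the dimension, and used $O(\sqrt T)$ stored samples.
For normalized functions, we prove a lower bound that matches in all of $G$, $D$, $\alpha$, and $T$.
For portfolios over a rank-$k$ matroid on $n$ elements, we obtain the error $O(1/\sqrt{\alpha T}+k^2\log(en/k)/(\alpha T))$, whose leading term is optimal and does not depend on the matroid.
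\end{abstract}

\section{Introduction}
Many allocation problems, such as placing sensors or seeding a social network, ask us to maximize a \emph{submodular function} that depends on a random scenario.
We consider nonnegative monotone continuous DR-submodular functions $F(x;z)$ \citep{Bian2017}, where the scenario $z$ follows an unknown distribution $\caD$.
A solution with a large expected value may still fail badly in rare scenarios.
A \emph{risk-averse} decision maker therefore looks at the \emph{conditional value at risk (CVaR)}, the mean of the worst $\alpha$-fraction of outcomes.
For values in $[0,1]$ and $\alpha\in(0,1]$, it equals
\[
 \CVaR_\caD(x)=\max_{\tau\in[0,1]}\ \tau-\frac1\alpha\E_{z\sim\caD}[\tau-F(x;z)]_+ ,
\]
where $[\cdot]_+=\max\{\cdot,0\}$ \citep{Rockafellar2000}.

For set functions, \citet{Maehara2015} showed that the best single set cannot be approximated, and \citet{Ohsaka2017} proposed to optimize a \emph{portfolio}, that is, a distribution over sets.
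\citet{Wilder2018} gave the offline $(1-1/e)$-approximation \textsc{RASCAL}, which reaches error $\eps$ by storing a batch of about $n/\eps^2$ samples in dimension $n$.
\citet{Soma2021} gave the first online algorithm, \textsc{StochasticRASCAL}.
It stores $O(\sqrt T)$ of the $T$ samples, and for $\alpha\le1/2$ its additive error is $O(\sqrt{GD}\,n^{1/8}\alpha^{-1}T^{-1/4})$, where $G$ bounds the gradients and $D$ is the diameter of the feasible set.
We know of no later improvement on this rate.
These results leave open whether saving memory has to cost samples.

\subsection{Our contributions}
We show that it does not.
The risk level $\alpha$ is a parameter in all our bounds, and the $O$-notation hides only absolute constants.

\paragraph{Continuous setting}
Let $K\subseteq\R^n_{\ge0}$ be a compact convex set with a linear optimization oracle.
Our algorithm, \textsc{Ramp}, returns $x\in K$ with
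\[
 \E[\CVaR_\caD(x)]\ge\Bigl(1-\frac1e\Bigr)\CVaR_\caD(x^*)-\frac{2(GD+1)}{\sqrt{\alpha T}}
\]
for every $x^*\in K$ (Theorem~\ref{thm:main}).
It keeps $O(n)$ numbers besides the current sample, and it evaluates at most $\lceil\alpha T\rceil$ gradients.
It needs neither Lipschitz gradients nor a down-closed $K$.
For normalized instances, meaning $0\in K$ and $F(0;z)=0$, the error is $O(\min\{1,GD/\sqrt{\alpha T}\})$.
No algorithm does better, whatever its time and memory (Theorem~\ref{thm:lower}).

\paragraph{Discrete setting}
Let $f(\cdot;z):2^V\to[0,1]$ be monotone and submodular.
The CVaR of a portfolio $\caP$ is the CVaR of $\E_{X\sim\caP}f(X;z)$.
For a rank-$k$ matroid on $n$ elements, \citet{Soma2021} obtain the error $O(k^{3/4}\log^{1/4}(n)\,T^{-1/10})$ for constant $\alpha$.
With $d=k\log(en/k)$, we obtain a polynomial-time $(1-1/e)$-approximation with error
\begin{equation}\label{eq:discrete-rate}
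 O\left(\sqrt{\frac{1-\alpha}{\alpha T}}+\min\left\{\sqrt{\frac d{\alpha T}},\ \frac{kd}{\alpha T}\right\}\right).
\end{equation}
We also show that, for $n\ge16k$ and with running time ignored, the optimal error is
\begin{equation}\label{eq:minimax}
 \Theta\left(\min\left\{1,\ \sqrt{\frac{1-\alpha}{\alpha T}}+\frac d{\alpha T}\right\}\right).
\end{equation}
Our polynomial-time algorithm attains \eqref{eq:minimax} at every fixed ratio in $[3/5,1-1/e)$.
At the ratio $1-1/e$ itself, it attains \eqref{eq:minimax} when $k=O(1)$ or $\alpha(1-\alpha)T\ge(kd)^2$.
In the remaining range we only prove that it is within a factor $O(k)$.

\subsection{Our techniques}
We work in the \emph{adversarial online submodular CVaR learning} problem of \citet{Soma2021}.
In round $t$, the learner commits to $x_t\in K$ and $\tau_t\in[0,1]$, then sees a function $F_t$, and earns
\[
 H_t(x_t,\tau_t)=\tau_t-\frac1\alpha[\tau_t-F_t(x_t)]_+ .
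\]
Their algorithm has $(1-1/e)$-regret $O(T^{3/4})$.
It uses mini-batches to maximize over $\tau$, because $H_t$ is neither monotone nor DR-submodular.
We reach $O(\sqrt{T/\alpha})$ without mini-batches, by means of three ideas.

First, we never maximize over $\tau$.
In risk-neutral problems, one obtains the ratio $1-1/e$ by averaging gradients along the segment $s\mapsto sx$ with weight $e^{s-1}$ \citep{Zhang2022}.
We let the threshold move at the same time, along the \emph{curve} $\tau(s)=(1-e^{-s})\theta$.
This curve solves $\tau+\tau'=\theta$, and as a result the regret splits into a linear regret in $x$ and a linear regret in the single number $\theta$.

Second, the update of $\theta$ acts as a counter.
It allows at most $\lceil\alpha T\rceil$ rounds to fall below the threshold, on every input.
Only these rounds move $x$, which gives the factor $1/\sqrt\alpha$ in place of $1/\alpha$.

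Third, for matroids we learn one element of the solution separately from the others.
This raises the ratio by $1/(ek)$.
The surplus pays for a learning rate that does not decrease with $T$, which removes $k$ and $n$ from the $T^{-1/2}$ term.

\subsection{Related work}
The weight $e^{s-1}$ of \citet{Zhang2022} descends from the non-oblivious local search of \citet{Filmus2014}.
\citet{Pedramfar2024} developed it into a general reduction to online linear optimization.
\citet{Wan2026} treat matroids under bandit feedback.
These works maximize expected rewards.
\citet{Staib2019} study a distributionally robust version offline.

For \emph{convex} losses, \citet{Levy2020} showed that CVaR optimization takes $\alpha^{-1}\eps^{-2}$ gradient evaluations, up to logarithmic factors, using multilevel mini-batches.
Their lower bound concerns exact optimization, whereas ours must hold against a benchmark scaled by a constant below one.
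Our update of $\theta$, and the bound on how often it is undercut, are those of online quantile tracking \citep{Gibbs2021,Angelopoulos2023}.

Online submodular maximization goes back to \citet{Streeter2008}.
\citet{Harvey2020} used first-order regret bounds to obtain $(1-1/e-\eps)$-regret $O(\sqrt{kT\log(n/k)})$ over matroids, and we use an entropic bound of the same kind.
Guessing one element to sharpen a ratio is a standard offline device \citep{Calinescu2011,Filmus2014}.
Here the element is random and has to be learned together with the threshold.
No ratio $1-1/e+\Omega(1)$ is possible for all matroids with polynomially many value queries \citep{Vondrak2013}.

\subsection{Organization of this paper}
Section~\ref{sec:pre} fixes notation.
Section~\ref{sec:DR} treats continuous functions, Section~\ref{sec:matroid} treats set functions, and Section~\ref{sec:lower} states the lower bounds.
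The appendices contain the proofs.

\section{Preliminaries}\label{sec:pre}
We assume $\alpha T\ge1$, since otherwise our error bounds are trivial, and we put
\[
 \rho=1-1/e,\qquad N=\lceil\alpha T\rceil,\qquad \sigma=\sqrt{1+\alpha(1-\alpha)T}.
\]
Both $N$ and $\sigma^2$ are at most $2\alpha T$.
Norms are Euclidean unless indicated, logarithms are natural, and arithmetic on reals has unit cost.
Define
\begin{equation}\label{eq:phi}
 \phi(v,\tau)=\tau-\frac1\alpha[\tau-v]_+=\min_{w\in\{0,1/\alpha\}}\bigl\{wv+(1-w)\tau\bigr\}.
\end{equation}
This function is nondecreasing and $(1/\alpha)$-Lipschitz in $v$.
For $v\in[0,1]$, projecting $\tau$ onto $[0,1]$ does not decrease it.
Hence a random variable $U\in[0,1]$ has $\CVaR(U)=\max_{\tau\in\R}\E\phi(U,\tau)$, and changing $U$ pointwise by at most $u$ changes its CVaR by at most $u$.
Taking $w=\one_E/\alpha$ in \eqref{eq:phi} shows that
\begin{equation}\label{eq:event}
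 \CVaR(U)\le\E[U\mid E]\quad\text{for every event $E$ of probability $\alpha$.}
\end{equation}

A continuously differentiable function $F$ on a box $\prod_i[0,c_i]$ is \emph{monotone} if $\nabla F\ge0$, and \emph{DR-submodular} if $x\le y$ implies $\nabla F(x)\ge\nabla F(y)$.
A function with both properties is concave along nonnegative directions, so
\begin{equation}\label{eq:DR}
 F(x^*)\le F(x^*\vee y)\le F(y)+\ip{\nabla F(y),x^*\vee y-y}\le F(y)+\ip{\nabla F(y),x^*}.
\end{equation}

For $y\in[0,1]^V$, we write $R\sim y$ for the random set that contains each $i$ independently with probability $y_i$.
The \emph{multilinear extension} of $f$ is $F(y)=\E_{R\sim y}f(R)$, and $\partial_iF(y)=\E_{R\sim y}[f(R+i)-f(R-i)]$.
Given a point $x$ of a matroid base polytope, \emph{swap rounding} returns in polynomial time a random base $X$ such that $\E f(X)\ge F(x)$ for all submodular $f$ simultaneously \citep{Chekuri2010}.

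\section{CVaR Maximization of Continuous DR-submodular Functions}\label{sec:DR}
Write $F_t=F(\cdot;z_t)$ for the $t$-th sample and $H_t(x,\tau)=\phi(F_t(x),\tau)$.

\begin{assumption}\label{asmp}
\leavevmode
\begin{itemize}
\item $K\subseteq\R^n_{\ge0}$ is compact and convex, has diameter at most $D$, and has a linear optimization oracle.
\item Each $F_t$ is nonnegative, monotone, and DR-submodular on a box containing $K$, with $\norm{\nabla F_t}\le G$ on the box and $F_t\le1$ on $K$.
\end{itemize}
\end{assumption}

Our algorithms rest on two lemmas.
The first has a parameter $\delta\in[0,1]$, which is $0$ in this section and $1/k$ in the next.
Let
\[
 \gamma_\delta(s)=1-(1-\delta)e^{-s},\qquad \rho_\delta=\gamma_\delta(1)=\rho+\delta/e .
\]
Let $\mu_\delta$ be the probability distribution with mass $\delta/(e\rho_\delta)$ at $0$ and density $e^{s-1}/\rho_\delta$ on $(0,1]$.

\begin{lemma}[path identity]\label{lem:path}
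Let $v:[0,1]\to\R_{\ge0}$ be continuously differentiable and let $\theta\in\R$.
Put $w(s)=1/\alpha$ if $v(s)<\gamma_\delta(s)\theta$, and $w(s)=0$ otherwise.
Put $\ell(s)=v(s)+v'(s)$ for $s>0$, and $\ell(0)=v(0)/\delta$ if $\delta>0$.
Then
\[
 \phi(v(1),\rho_\delta\theta)=\rho_\delta\,\E_{s\sim\mu_\delta}\bigl[w(s)\ell(s)+(1-w(s))\theta\bigr].
\]
\end{lemma}

\begin{lemma}[threshold update]\label{lem:threshold}
Let $\theta_1=0$ and $\theta_{t+1}=\theta_t+\frac\alpha\sigma(1-w_t)$, where $w_1,\dots,w_T\in\{0,1/\alpha\}$ is any sequence with $w_t=0$ whenever $\theta_t\le0$.
Then at most $N$ of the $w_t$ are nonzero, and every $\tau\in[0,1]$ satisfies
\[
 \sum_{t=1}^T(1-w_t)(\tau-\theta_t)\le\frac{2\sigma}\alpha .
\]
\end{lemma}

\subsection{\textsc{Ramp}}
The algorithm uses a \emph{linear learner} $\caA$, which holds a point of $K$ and moves it whenever it is fed a gain vector.
Appendix~\ref{app:olo} describes the two learners that we use, a Euclidean one and an entropic one.
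Both access $K$ only through linear optimization.

In each round, \textsc{Ramp} tests the sample at one random point of the path $s\mapsto(sx_t,\gamma_0(s)\theta_t)$.
If the value is below the threshold, we call the round \emph{active} and feed the gradient at that point to $\caA$.
The sample is then discarded.

\begin{algorithm}[ht]
\caption{\textsc{Ramp}}\label{alg:ramp}
\begin{algorithmic}[1]
\REQUIRE a linear learner $\caA$ over $K$
\STATE Set $\theta_1\gets0$ and draw $t_0$ uniformly from $\{1,\dots,T\}$.
\FOR{$t=1,\dots,T$}
\STATE Let $x_t$ be the point held by $\caA$, and let $\tau_t=\proj_{[0,1]}(\rho\theta_t)$.
\STATE Receive $F_t$ and draw $s_t\sim\mu_0$.
\IF{$F_t(s_tx_t)<(1-e^{-s_t})\theta_t$}
\STATE Set $w_t\gets1/\alpha$ and feed $g_t=\nabla F_t(s_tx_t)$ to $\caA$.
\ELSE
\STATE Set $w_t\gets0$.
\ENDIF
\STATE $\theta_{t+1}\gets\theta_t+\frac\alpha\sigma(1-w_t)$.
\ENDFOR
\RETURN $x_{t_0}$.
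\end{algorithmic}
\end{algorithm}

\subsection{Convergence rate via regret bounds}
We first bound the regret on an arbitrary sequence.

\begin{theorem}\label{thm:regret}
Let $F_1,\dots,F_T$ be any fixed sequence satisfying Assumption~\ref{asmp}.
With the Euclidean learner, \textsc{Ramp} satisfies, for all $x^*\in K$ and $\tau^*\in[0,1]$,
\[
 \Bigl(1-\frac1e\Bigr)\sum_{t=1}^TH_t(x^*,\tau^*)-\E\sum_{t=1}^TH_t(x_t,\tau_t)\le2(GD+1)\sqrt{T/\alpha}.
\]
\end{theorem}

Passing to i.i.d.\ samples gives our main theorem.

\begin{theorem}\label{thm:main}
Under Assumption~\ref{asmp}, \textsc{Ramp} with the Euclidean learner returns $x\in K$ such that, for every $x^*\in K$,
\[
 \E[\CVaR_\caD(x)]\ge\Bigl(1-\frac1e\Bigr)\CVaR_\caD(x^*)-\frac{2(GD+1)}{\sqrt{\alpha T}} .
\]
It stores $O(n)$ numbers and makes $T$ value queries, at most $N$ gradient queries, and $O(N^2)$ linear optimization calls.
Moreover:
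\begin{enumerate}
\item[(a)] If $0\in K$ and $F(0;z)=0$, then after rescaling $F$ the error is at most $\min\{1,4GD/\sqrt{\alpha T}\}$.
\item[(b)] If $K\subseteq\{x\in[0,1]^n:\sum_ix_i=k\}$ with $k\ge1$ and $\norm{\nabla F_t}_\infty\le G_\infty$, then with the entropic learner and polynomially many oracle calls the error is at most
$2\bigl(\sqrt{G_\infty k\log(en/k)}+1\bigr)/\sqrt{\alpha T}$.
\end{enumerate}
\end{theorem}

Thus error $\eps$ takes $O((GD+1)^2/(\alpha\eps^2))$ samples and $O(n)$ space.
For constant $\alpha$, \textsc{StochasticRASCAL} takes $O(G^2D^2\sqrt n/\eps^4)$ samples and $O(GDn^{5/4}/\eps^2)$ space.
Part (b) improves the second bound in the main theorem of \citet{Soma2021}, which is $O(\sqrt{G_\infty}\,k^{3/4}\log^{1/4}(n)\,\alpha^{-1}T^{-1/4})$ for integral polytopes and $\alpha\le1/2$.

\section{CVaR Maximization of Discrete Submodular Functions}\label{sec:matroid}
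Let $f_t=f(\cdot;z_t):2^V\to[0,1]$ be monotone and submodular, with multilinear extension $F_t$.
We have a value oracle for $f_t$ and an independence oracle for a matroid of rank $k\ge1$ on $V$, where $\abs V=n$.
We may delete loops and, by monotonicity, consider only portfolios of bases.

We learn a distribution over pairs $(a,B)$, where $B$ is a base and $a\in B$ is its \emph{anchor}.
It is represented by a point of
\[
 \caY=\conv\{\one_a\one_B^\top: B\text{ is a base},\ a\in B\}\subseteq[0,1]^{V\times V}.
\]
The entries of each $Y\in\caY$ sum to $k$.
Linear optimization over $\caY$ takes one run of the greedy algorithm per anchor.
The diagonal entries $p_a=Y_{aa}$ form a probability vector.
Row $a$ of $Y$ equals $p_ax^a$, where $x^a$ lies in the base polytope and $x^a_a=1$.
(If $p_a=0$, take any such $x^a$.)
The portfolio $\caP(Y)$ draws $a\sim p$ and applies swap rounding to $x^a$.

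The path now starts at the anchor instead of the origin.
For the matrix $Y_t$ held in round $t$, let
\[
 y^a(s)=\one_a+s(x^a-\one_a),\qquad v_t(s)=\sum_{a\in V}p_aF_t(y^a(s)).
\]
Given $s_t\in[0,1]$, we define a gain matrix $A_t\in[0,1]^{V\times V}$.
If $s_t=0$, then $(A_t)_{ai}=f_t(\{a\})$ for all $a$ and $i$.
If $s_t>0$, we draw $R_a\sim y^a(s_t)$ for each $a$ and set
\[
 (A_t)_{aa}=f_t(R_a),\qquad (A_t)_{ai}=f_t(R_a+i)-f_t(R_a-i)\quad(i\ne a).
\]

\begin{algorithm}[ht]
\caption{\textsc{AnchoredRamp}}\label{alg:matroid}
\begin{algorithmic}[1]
\REQUIRE $\eps\in(0,1)$ and the entropic learner $\caA$ over $\caY$ with parameter $\eps$
\STATE Set $\theta_1\gets0$ and draw $t_0$ uniformly from $\{1,\dots,T\}$.
\FOR{$t=1,\dots,T$}
\STATE Let $Y_t$ be the point held by $\caA$. Receive $f_t$ and draw $s_t\sim\mu_{1/k}$.
\STATE If $v_t(s_t)<\gamma_{1/k}(s_t)\theta_t$, set $w_t\gets1/\alpha$ and feed $A_t$ to $\caA$. Otherwise set $w_t\gets0$.\label{line:test}
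\STATE $\theta_{t+1}\gets\theta_t+\frac\alpha\sigma(1-w_t)$.
\ENDFOR
\RETURN $\caP(Y_{t_0})$.
\end{algorithmic}
\end{algorithm}

The test in Line~\ref{line:test} is implemented by sampling, as described in Appendix~\ref{app:matroid}.

\begin{theorem}\label{thm:matroid}
For every $\eps\in(0,1)$, Algorithm~\ref{alg:matroid} can be implemented in time polynomial in $n$, $T$, and $1/\eps$, keeping $O(n^2)$ numbers between rounds, so that its output $\caP$ satisfies
\[
 \E[\CVaR_\caD(\caP)]\ge\Bigl(1-\frac1e+\frac1{ek}-\eps\Bigr)\CVaR_\caD(\caP^*)-2\sqrt{\frac{1-\alpha}{\alpha T}}-\frac{\eps^{-1}k\log(n/k)+7}{\alpha T}
\]
for every portfolio $\caP^*$.
\end{theorem}

The output is a polynomial-time sampler.
If an explicit list is wanted, the uniform portfolio on $q$ draws from it loses at most $1/(2\alpha\sqrt q)$ in expected CVaR, because $\phi$ is $(1/\alpha)$-Lipschitz in $v$.

\begin{corollary}\label{cor:matroid}
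\leavevmode
\begin{enumerate}
\item[(a)] The ratio $1-1/e$ with error \eqref{eq:discrete-rate} is achievable in polynomial time.
\item[(b)] The error \eqref{eq:minimax} is achievable in polynomial time at every fixed ratio below $1-1/e$, and in time polynomial in $n^k$ and $T$ at the ratio $1-1/e$.
\item[(c)] For any fixed sequence of monotone submodular functions $f_1,\dots,f_T:2^V\to[0,1]$, a polynomial-time online algorithm chooses bases $X_t$, each before seeing $f_t$, with
\[
 \Bigl(1-\frac1e\Bigr)\max_B\sum_{t=1}^Tf_t(B)-\E\sum_{t=1}^Tf_t(X_t)\le ek^2\log(n/k)+7 .
\]
\end{enumerate}
\end{corollary}

Part (c) is the risk-neutral case $\alpha=1$.
Its bound does not grow with $T$.

\section{Lower Bounds}\label{sec:lower}
For $\alpha<1$, a rate faster than $T^{-1/2}$ is impossible even with two elements and a ratio below $1-1/e$.
Let $\OPT$ denote the optimal CVaR of an instance.

\begin{theorem}\label{thm:lower}
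There is an absolute constant $c>0$ with the following property.
Let $\alpha T\ge1$, and consider any algorithm that sees $T$ samples in full and has unlimited time and memory.
In each case below, there is an instance on which its output has expected CVaR at most $\frac35\OPT-c\Delta$.
\begin{enumerate}
\item[(a)] For any $G,D>0$: smooth normalized instances of Assumption~\ref{asmp} with down-closed $K$ and $n=O(\alpha T)$, where $\Delta=\min\{1,GD/\sqrt{\alpha T}\}$.
\item[(b)] Linear functions in dimension $2$ with $G,D\le2$, where $\Delta=\sqrt{(1-\alpha)/(\alpha T)}$.
\item[(c)] For any $n\ge16k$: portfolios over a rank-$k$ partition matroid on $n$ elements, where
$\Delta=\min\{1,\sqrt{(1-\alpha)/(\alpha T)}+d/(\alpha T)\}$.
\end{enumerate}
\end{theorem}

Since $3/5<1-1/e$, part (a) matches Theorem~\ref{thm:main}(a), and part (c) matches Corollary~\ref{cor:matroid}(b).

\section{Conclusion}
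Moving the threshold along an exponential curve reduces risk-averse submodular maximization to online linear optimization.
For normalized continuous instances, this gives the optimal dimension-free rate $\Theta(\min\{1,GD/\sqrt{\alpha T}\})$ with one sample in memory.
For matroid portfolios, we determined the optimal statistical rate in all parameters.
We do not know whether the term $kd/(\alpha T)$ in \eqref{eq:discrete-rate} can be lowered to $d/(\alpha T)$ in polynomial time at the exact ratio $1-1/e$.

\begin{thebibliography}{99}\small
\bibitem[Angelopoulos et~al.(2023)]{Angelopoulos2023} A.~Angelopoulos, E.~Cand\`es, and R.~Tibshirani. Conformal PID control for time series prediction. In \emph{NeurIPS}, 2023.
\bibitem[Bian et~al.(2017)]{Bian2017} A.~Bian, B.~Mirzasoleiman, J.~Buhmann, and A.~Krause. Guaranteed non-convex optimization: Submodular maximization over continuous domains. In \emph{AISTATS}, 2017.
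\bibitem[Calinescu et~al.(2011)]{Calinescu2011} G.~Calinescu, C.~Chekuri, M.~P\'al, and J.~Vondr\'ak. Maximizing a monotone submodular function subject to a matroid constraint. \emph{SIAM J. Comput.}, 40(6), 2011.
\bibitem[Chekuri et~al.(2010)]{Chekuri2010} C.~Chekuri, J.~Vondr\'ak, and R.~Zenklusen. Dependent randomized rounding via exchange properties of combinatorial structures. In \emph{FOCS}, 2010.
\bibitem[Filmus and Ward(2014)]{Filmus2014} Y.~Filmus and J.~Ward. Monotone submodular maximization over a matroid via non-oblivious local search. \emph{SIAM J. Comput.}, 43(2), 2014.
\bibitem[Gibbs and Cand\`es(2021)]{Gibbs2021} I.~Gibbs and E.~Cand\`es. Adaptive conformal inference under distribution shift. In \emph{NeurIPS}, 2021.
\bibitem[Harvey et~al.(2020)]{Harvey2020} N.~Harvey, C.~Liaw, and T.~Soma. Improved algorithms for online submodular maximization via first-order regret bounds. In \emph{NeurIPS}, 2020.
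\bibitem[Lan and Zhou(2016)]{Lan2016} G.~Lan and Y.~Zhou. Conditional gradient sliding for convex optimization. \emph{SIAM J. Optim.}, 26(2), 2016.
\bibitem[Levy et~al.(2020)]{Levy2020} D.~Levy, Y.~Carmon, J.~Duchi, and A.~Sidford. Large-scale methods for distributionally robust optimization. In \emph{NeurIPS}, 2020.
\bibitem[Maehara(2015)]{Maehara2015} T.~Maehara. Risk averse submodular utility maximization. \emph{Oper. Res. Lett.}, 43(5), 2015.
\bibitem[Ohsaka and Yoshida(2017)]{Ohsaka2017} N.~Ohsaka and Y.~Yoshida. Portfolio optimization for influence spread. In \emph{WWW}, 2017.
\bibitem[Pedramfar and Aggarwal(2024)]{Pedramfar2024} M.~Pedramfar and V.~Aggarwal. From linear to linearizable optimization: A novel framework with applications to stationary and non-stationary DR-submodular optimization. In \emph{NeurIPS}, 2024.
\bibitem[Rockafellar and Uryasev(2000)]{Rockafellar2000} R.~T. Rockafellar and S.~Uryasev. Optimization of conditional value-at-risk. \emph{J. Risk}, 2, 2000.
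\bibitem[Soma and Yoshida(2021)]{Soma2021} T.~Soma and Y.~Yoshida. Online risk-averse submodular maximization. In \emph{IJCAI}, 2021. arXiv:2105.09838, the version quoted here. A journal version appeared in \emph{Ann. Oper. Res.}
\bibitem[Staib et~al.(2019)]{Staib2019} M.~Staib, B.~Wilder, and S.~Jegelka. Distributionally robust submodular maximization. In \emph{AISTATS}, 2019.
\bibitem[Streeter and Golovin(2008)]{Streeter2008} M.~Streeter and D.~Golovin. An online algorithm for maximizing submodular functions. In \emph{NIPS}, 2008.
\bibitem[Vondr\'ak(2013)]{Vondrak2013} J.~Vondr\'ak. Symmetry and approximability of submodular maximization problems. \emph{SIAM J. Comput.}, 42(1), 2013.
\bibitem[Wan and Zhang(2026)]{Wan2026} Z.~Wan and Z.~Zhang. Bandit submodular maximization under matroid constraints: Learning compressed exchange policy. arXiv:2608.24627, 2026.
\bibitem[Wilder(2018)]{Wilder2018} B.~Wilder. Risk-sensitive submodular optimization. In \emph{AAAI}, 2018.
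\bibitem[Zhang et~al.(2022)]{Zhang2022} Q.~Zhang, Z.~Deng, Z.~Chen, H.~Hu, and Y.~Yang. Stochastic continuous submodular maximization: Boosting via non-oblivious function. In \emph{ICML}, 2022.
\bibitem[Zinkevich(2003)]{Zinkevich2003} M.~Zinkevich. Online convex programming and generalized infinitesimal gradient ascent. In \emph{ICML}, 2003.
\end{thebibliography}

\appendix
\section{Adversarial Setting}

\subsection{Preliminaries on Online Linear Optimization}\label{app:olo}
Our learners are online gradient ascent \citep{Zinkevich2003} and entropic mirror ascent, with projections computed inexactly by Frank--Wolfe steps as in \citet{Lan2016}.
The arguments are standard.
We include them to show that linear optimization suffices.

Let $\psi$ be convex with $L$-Lipschitz gradient on $\R^m_{\ge0}$, and let $\Div(x,y)=\psi(x)-\psi(y)-\ip{\nabla\psi(y),x-y}$.

\begin{lemma}\label{lem:FW}
Let $K\subseteq\R^m_{\ge0}$ be compact and convex with diameter at most $D$.
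Given $y\ge0$, $x^0\in K$, and $0<\zeta\le LD^2$, one can find $x\in K$ with $\Div(u,x)\le\Div(u,y)+\zeta$ for all $u\in K$, using $O(m)$ space and at most $1+2LD^2\Div(x^0,y)/\zeta^2$ linear optimization calls.
\end{lemma}
\begin{proof}
Let $\Psi=\Div(\cdot,y)\ge0$ and start at $x=x^0$.
Find $u\in K$ maximizing $\ip{\nabla\Psi(x),x-u}$, and stop if the maximum is at most $\zeta$.
Otherwise replace $x$ by $x+\frac\zeta{LD^2}(u-x)$ and repeat.
By smoothness, each step lowers $\Psi$ by at least $\zeta^2/(2LD^2)$, which bounds the number of calls.
At the end, every $u\in K$ satisfies
\[
 \Div(u,y)=\Div(u,x)+\Div(x,y)+\ip{\nabla\Psi(x),u-x}\ge\Div(u,x)-\zeta.\qedhere
\]
\end{proof}

We call $x$ a \emph{$\zeta$-projection} of $y$.
In the next two lemmas, $x_j$ is the point held when the $j$-th gain vector arrives.
The bounds hold for every sequence of gains, so the gains may be chosen adaptively.

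\paragraph{Euclidean learner}
Let $\psi=\frac12\norm\cdot^2$, $\lambda=D/(G\sqrt N)$, and $\zeta=D^2/(2N)$.
Start at any $x_1\in K$.
Let $x_{j+1}$ be a $\zeta$-projection of $x_j+\lambda g_j$, computed from $x^0=x_j$.

\begin{lemma}\label{lem:euclid}
For at most $N$ gains $g_j\ge0$ with $\norm{g_j}\le G$, every $x^*\in K$ satisfies
$\sum_j\ip{g_j,x^*-x_j}\le\frac32GD\sqrt N$.
Each update makes at most $4N+1$ oracle calls.
\end{lemma}
\begin{proof}
We have $\norm{x_{j+1}-x^*}^2\le\norm{x_j-x^*}^2-2\lambda\ip{g_j,x^*-x_j}+\lambda^2G^2+2\zeta$.
Summing bounds the regret by $(D^2+N\lambda^2G^2+2N\zeta)/(2\lambda)=\frac32GD\sqrt N$.
The number of calls follows from Lemma~\ref{lem:FW} with $L=1$ and $\Div(x^0,y)\le D^2/(2N)$.
\end{proof}

\paragraph{Entropic learner}
Suppose that $K\subseteq\{x\in[0,1]^m:\sum_ix_i=k\}$ with $k\ge1$, and let $\eps\in(0,1)$.
Let $b=1/(mT)$, $\zeta=\eps/T$, and $\psi(x)=\sum_i(x_i+b)\log(x_i+b)$, so that
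\[
 \Div(x,y)=\sum_i\Bigl((x_i+b)\log\frac{x_i+b}{y_i+b}-x_i+y_i\Bigr).
\]
Let $x_1$ be a $\zeta$-projection of $y_0=(k/m)\one$.
Let $x_{j+1}$ be a $\zeta$-projection, computed from $x^0=x_j$, of the vector $y_j$ given by $y_{j,i}+b=(x_{j,i}+b)(1+2\eps g_{j,i})$.

\begin{lemma}\label{lem:entropy}
For at most $T$ gains $g_j\in[0,1]^m$, every $x^*\in K$ satisfies
\[
 \sum_j\bigl((1-\eps)\ip{g_j,x^*}-\ip{g_j,x_j}\bigr)\le\frac k{2\eps}\log\frac{m\norm{x^*}_\infty}k+2 .
\]
The number of oracle calls is polynomial in $m$, $T$, and $1/\eps$.
\end{lemma}
\begin{proof}
For $g\in[0,1]$ we have $\log(1+2\eps g)\ge2\eps(1-\eps)g$.
Hence
\begin{align*}
 \Div(x^*,y_j)-\Div(x^*,x_j)
 &=-\sum_i(x_i^*+b)\log(1+2\eps g_{j,i})+2\eps\sum_i(x_{j,i}+b)g_{j,i}\\
 &\le-2\eps\bigl((1-\eps)\ip{g_j,x^*}-\ip{g_j,x_j}\bigr)+2\eps/T .
\end{align*}
Each of the at most $T+1$ projections adds at most $\zeta$.
Summing and using $\Div\ge0$, we bound the regret by $\Div(x^*,y_0)/(2\eps)+2$.
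The log-sum inequality gives
\[
 \Div(x^*,y_0)\le\sum_ix_i^*\log(mx_i^*/k)\le k\log(m\norm{x^*}_\infty/k).
\]
Finally, Lemma~\ref{lem:FW} applies with $L=mT$ and $D=2k$, and the starting divergence is at most $k\log m$ for the first projection and at most $2(k+1)$ for the others.
\end{proof}

\subsection{The Path Identity and the Threshold Update}
\begin{proof}[Proof of Lemma~\ref{lem:path}]
Write $\gamma=\gamma_\delta$ and $h(s)=\phi(v(s),\gamma(s)\theta)$.
The function $h$ is Lipschitz.
Let $r=\gamma\theta-v$.
The derivative of $[r]_+$ is $r'$ where $r>0$ and is $0$ where $r\le0$, except at zeros of $r$ with $r'\ne0$.
Such zeros are isolated, hence countable.
So, almost everywhere,
\[
 h=wv+(1-w)\gamma\theta,\qquad h'=wv'+(1-w)\gamma'\theta .
\]
Since $\gamma+\gamma'=1$, we get $h+h'=w\ell+(1-w)\theta$.
Integrating the derivative of $e^{s-1}h(s)$ gives
\[
 h(1)=\frac{h(0)}e+\int_0^1e^{s-1}\bigl(w(s)\ell(s)+(1-w(s))\theta\bigr)\,ds .
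\]
If $\delta=0$, then $h(0)=\phi(v(0),0)=0$ because $v(0)\ge0$.
If $\delta>0$, then $h(0)=\delta\bigl(w(0)\ell(0)+(1-w(0))\theta\bigr)$, which accounts for the atom of $\mu_\delta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:threshold}]
Let $\eta=\alpha/\sigma$.
Suppose that $w_t\ne0$ and that $j$ earlier terms are nonzero.
Then $0<\theta_t=\eta(t-1-j/\alpha)$, so $j<\alpha T$ and $j+1\le N$.
This proves the first claim.

Let $\theta=\theta_{T+1}=\eta\sum_t(1-w_t)$.
Expanding $(\theta_{t+1}-\tau)^2$ and summing over $t$ gives
\[
 \sum_t(1-w_t)(\tau-\theta_t)=\frac{\tau^2-(\theta-\tau)^2}{2\eta}+\frac\eta2\sum_t(1-w_t)^2 .
\]
Both values $w\in\{0,1/\alpha\}$ satisfy $(1-w)^2=\frac{1-\alpha}\alpha+(2-\frac1\alpha)(1-w)$.
With $c=\tau+(\alpha-\frac12)/\sigma$, the right-hand side therefore equals
\[
 \frac{2c\theta-\theta^2}{2\eta}+\frac{\eta(1-\alpha)T}{2\alpha}
 \le\frac{c^2\sigma}{2\alpha}+\frac{(1-\alpha)T}{2\sigma}
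 \le\frac{9\sigma}{8\alpha}+\frac\sigma{2\alpha}\le\frac{2\sigma}\alpha .
\]
Here we used $\abs c\le3/2$ and $\alpha(1-\alpha)T\le\sigma^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:regret}}
Define $g_t=\nabla F_t(s_tx_t)$ in every round, active or not.
Condition on the rounds before $t$, and apply Lemma~\ref{lem:path} with $\delta=0$ and $v(s)=F_t(sx_t)$.
Since projecting the threshold does not decrease $\phi$,
\[
 \E H_t(x_t,\tau_t)\ge\rho\,\E\bigl[w_t\bigl(F_t(s_tx_t)+\ip{g_t,x_t}\bigr)+(1-w_t)\theta_t\bigr].
\]
On the other hand, \eqref{eq:phi} and \eqref{eq:DR} show that, for every outcome,
\[
 H_t(x^*,\tau^*)\le w_t\bigl(F_t(s_tx_t)+\ip{g_t,x^*}\bigr)+(1-w_t)\tau^* .
\]
Fix $\eps\in[0,1)$.
Multiply the second inequality by $(1-\eps)\rho$, subtract the first, and sum over $t$.
The terms $-\eps\rho w_tF_t(s_tx_t)$ are nonpositive and can be dropped.
Since $F_t\ge0$, a round with $\theta_t\le0$ is not active, so Lemma~\ref{lem:threshold} applies with $\tau=(1-\eps)\tau^*$.
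We obtain
\begin{equation}\label{eq:master}
 (1-\eps)\rho\sum_tH_t(x^*,\tau^*)-\E\sum_tH_t(x_t,\tau_t)
 \le\frac\rho\alpha\Bigl(2\sigma+\E\sum_{t\text{ active}}\bigl((1-\eps)\ip{g_t,x^*}-\ip{g_t,x_t}\bigr)\Bigr).
\end{equation}
There are at most $N$ active rounds.
For $\eps=0$, Lemma~\ref{lem:euclid} bounds the right-hand side by
\[
 \frac\rho\alpha\Bigl(2\sigma+\frac32GD\sqrt N\Bigr)\le\rho\sqrt2\Bigl(2+\frac32GD\Bigr)\sqrt{T/\alpha}\le2(GD+1)\sqrt{T/\alpha}.\tag*{\qed}
\]

\section{Online to Batch Conversion and Proof of Theorem~\ref{thm:main}}\label{app:batch}
We use the conversion of \citet{Soma2021}.
The pair $(x_t,\tau_t)$ is independent of $z_t$, so $\E H_t(x_t,\tau_t)\le\E\CVaR_\caD(x_t)$.
If $\tau^*$ attains the maximum in the definition of $\CVaR_\caD(x^*)$, then $\E H_t(x^*,\tau^*)=\CVaR_\caD(x^*)$.
As $t_0$ is uniform, a regret bound $R$ for all fixed sequences gives the error bound $R/T$ for $x_{t_0}$.
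The same argument applies to portfolios.

The first assertion now follows from Theorem~\ref{thm:regret}.
The query counts follow from Lemmas~\ref{lem:threshold} and~\ref{lem:euclid}.

For (a), the error is trivially at most $1$.
If $GD\ge1$, then $2(GD+1)\le4GD$.
If $GD<1$, note that $F\le GD$ on $K$, and run the algorithm on $F/(GD)$, whose gradient bound is $1/D$.
Scaling back gives the error $4GD/\sqrt{\alpha T}$.

For (b), let $d=k\log(en/k)$ and $\eps=\sqrt{G_\infty d/(\alpha T)}$.
We may assume $\eps<1$, since otherwise the bound is trivial.
Feed $g_t/G_\infty$ to the entropic learner.
By Lemma~\ref{lem:entropy}, the sum over active rounds in \eqref{eq:master} is at most $2G_\infty d/\eps$.
Since $H_t\le1$, the $(1-1/e)$-regret is at most
\[
 \rho\Bigl(\eps T+\frac{2G_\infty d}{\alpha\eps}+\frac{2\sigma}\alpha\Bigr)\le\rho\bigl(3\sqrt{G_\infty d}+2\sqrt2\bigr)\sqrt{T/\alpha}\le2\bigl(\sqrt{G_\infty d}+1\bigr)\sqrt{T/\alpha}.\tag*{\qed}
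\]

\section{Proofs of Theorem~\ref{thm:matroid} and Corollary~\ref{cor:matroid}}\label{app:matroid}
Write $H_t(\caP,\tau)=\phi(\E_{X\sim\caP}f_t(X),\tau)$, $\caP_t=\caP(Y_t)$, and $\tau_t=\proj_{[0,1]}(\rho_{1/k}\theta_t)$.
For the analysis, we define $A_t$ in every round.

\begin{lemma}\label{lem:matroid}
Suppose that the test in Line~\ref{line:test} is evaluated exactly.
For every fixed sequence $f_1,\dots,f_T$, every portfolio $\caP^*$ of bases, and every $\tau^*\in[0,1]$,
\[
 \E\sum_tH_t(\caP_t,\tau_t)\ge(1-\eps)\rho_{1/k}\sum_tH_t(\caP^*,\tau^*)-\frac{\eps^{-1}k\log(n/k)+2+2\sigma}\alpha .
\]
\end{lemma}
\begin{proof}
\emph{The learner.}
If $s_t=0$, then $\ip{A_t,Y_t}=k\sum_ap_af_t(\{a\})=kv_t(0)$.
If $s_t>0$, then the expectation of $\ip{A_t,Y_t}$ over the sets $R_a$ is
\[
 \sum_ap_a\Bigl(F_t(y^a(s_t))+\sum_{i\ne a}x_i^a\,\partial_iF_t(y^a(s_t))\Bigr)=v_t(s_t)+v_t'(s_t).
\]
In both cases we get the quantity $\ell(s_t)$ of Lemma~\ref{lem:path} for $\delta=1/k$.
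The weight $w_t$ does not depend on the sets $R_a$, and swap rounding gives $\E_{X\sim\caP_t}f_t(X)\ge v_t(1)$.
Hence
\begin{equation}\label{eq:learner}
 \E H_t(\caP_t,\tau_t)\ge\E\phi(v_t(1),\rho_{1/k}\theta_t)=\rho_{1/k}\E\bigl[w_t\ip{A_t,Y_t}+(1-w_t)\theta_t\bigr].
\end{equation}

\emph{The comparator.}
Let $Y^*=\frac1k\E_{B\sim\caP^*}\one_B\one_B^\top$.
This is the point of $\caY$ obtained by choosing the anchor uniformly from $B$, and its entries are at most $1/k$.
Fix a base $B$.
If $s_t=0$, subadditivity gives
\[
 \frac1k\sum_{a,i\in B}(A_t)_{ai}=\sum_{a\in B}f_t(\{a\})\ge f_t(B).
\]
If $s_t>0$, then each $a\in B$ belongs to $R_a$, so submodularity and monotonicity give
\[
 \sum_{i\in B}(A_t)_{ai}\ge f_t(R_a)+\sum_{i\in B\setminus R_a}\bigl(f_t(R_a+i)-f_t(R_a)\bigr)\ge f_t(R_a\cup B)\ge f_t(B).
\]
Thus $\ip{A_t,Y^*}\ge\E_{B\sim\caP^*}f_t(B)$ for every outcome, and \eqref{eq:phi} yields
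\begin{equation}\label{eq:comparator}
 H_t(\caP^*,\tau^*)\le w_t\ip{A_t,Y^*}+(1-w_t)\tau^* .
\end{equation}

\emph{Summation.}
Lemma~\ref{lem:entropy}, with $m=n^2$ and $\norm{Y^*}_\infty\le1/k$, gives
\[
 \sum_tw_t\bigl((1-\eps)\ip{A_t,Y^*}-\ip{A_t,Y_t}\bigr)\le\frac{\eps^{-1}k\log(n/k)+2}\alpha .
\]
Since $v_t\ge0$, Lemma~\ref{lem:threshold} gives $\sum_t(1-w_t)((1-\eps)\tau^*-\theta_t)\le2\sigma/\alpha$.
Add these two bounds, substitute \eqref{eq:learner} and \eqref{eq:comparator}, and use $\rho_{1/k}\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matroid}]
We have $\sigma\le1+\sqrt{\alpha(1-\alpha)T}$ and $(1-\eps)\rho_{1/k}\ge\rho_{1/k}-\eps$.
With exact tests, Lemma~\ref{lem:matroid} and the conversion of Appendix~\ref{app:batch} therefore give the theorem with $4$ in place of $7$.

To use only value queries, draw independent $\xi_t$ uniformly from $[0,1]$, and run the algorithm on
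\[
 \tilde f_t=(1-1/T)f_t+\xi_t/T .
\]
These are again i.i.d.\ monotone submodular functions with values in $[0,1]$, and the CVaR of every portfolio changes by at most $1/T$.
The exact test compares $(1-1/T)v_t(s_t)+\xi_t/T$ with the threshold, where $v_t$ still refers to $f_t$.
In this expression, replace $v_t(s_t)$ by the mean $\hat v_t$ of $T^6$ independent values $f_t(R)$, each drawn by taking $a\sim p$ and then $R\sim y^a(s_t)$.
(We have not optimized this number.)

Run the exact and the sampled algorithms with the same random choices.
Their states agree until their tests first differ.
The variable $\xi_t$ is independent of $\hat v_t$, $v_t(s_t)$, $s_t$, and $\theta_t$.
So the first difference occurs in round $t$ with probability at most $T\,\E\abs{\hat v_t-v_t(s_t)}\le1/(2T^2)$, and the two runs coincide with probability at least $1-1/(2T)$.
The total loss is at most $2/T+1/(2T)\le3/(\alpha T)$.
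Between rounds, the algorithm keeps only $Y_t$, $Y_{t_0}$, $\theta_t$, and the counters.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:matroid}]
In (a) and (b) we may assume $d<\alpha T$, since the error is always at most $1$.

(a) If $\sqrt{d/(\alpha T)}\le1/(ek)$, take $\eps=1/(ek)$.
Otherwise take $\eps=\sqrt{d/(\alpha T)}$ and use $\CVaR_\caD(\caP^*)\le1$.

(b) For a fixed ratio below $1-1/e$, take $\eps$ to be a small constant.
For the ratio $1-1/e$, consider the rank-one matroid whose elements are the bases of the given matroid.
Give a family $\mathcal S$ of bases the value $\max_{B\in\mathcal S}f(B;z)$, and give the empty family the value $0$.
This function is monotone and submodular, and the two instances have the same portfolios of bases.
Apply Theorem~\ref{thm:matroid} with rank $1$ and $\eps=1/e$, and use $\log\binom nk\le d$.

(c) Take $\alpha=1$, $\tau^*=1$, and $\eps=1/(ek)$, and draw $X_t$ from $\caP_t$.
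Then $\sigma=1$ and $\phi(v,\tau)=\min\{v,\tau\}$, so Lemma~\ref{lem:matroid} bounds the regret by $ek^2\log(n/k)+4$.
In the sampled implementation, passing to $\tilde f_t$ changes each of the two sums by at most $1$, and a failed coupling costs at most $T\cdot1/(2T)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}

\paragraph{Part (a).}
Let $m=256N$ and $m'=256m$, and use the coordinates $0,1,\dots,m'$.
Put
\[
 r=\min\{D/2,\sqrt m/G\},\qquad K=\{x\ge0:\norm x\le r\},\qquad\kappa=Gr/\sqrt m .
\]
Then $\kappa\le1$ and $\kappa=\Omega(\min\{1,GD/\sqrt{\alpha T}\})$.
Let $F(x;z)=1-\exp(-Gx_z)$, which satisfies Assumption~\ref{asmp}.
Choose a uniformly random set $S\subseteq\{1,\dots,m'\}$ of size $m$.
The scenario $z$ is $0$ with probability $1-\alpha$, and is uniform on $S$ otherwise.

The point $\frac r{\sqrt{m+1}}\one_{S\cup\{0\}}$ has the same value in every scenario.
Since $1-e^{-u}\ge\rho u$ on $[0,1]$, we get $\OPT\ge\rho\kappa\sqrt{m/(m+1)}\ge\kappa/2$.

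Let $x$ be the output.
By \eqref{eq:event} with $E=\{z\ne0\}$, we have $\CVaR_\caD(x)\le\frac Gm\sum_{i\in S}x_i$.
Let $U\subseteq S$ be the set of nonzero scenarios that were observed, so that $\E\abs U\le\alpha T$.
Given the samples, each $i\in\{1,\dots,m'\}\setminus U$ lies in $S$ with probability $(m-\abs U)/(m'-\abs U)\le m/m'$.
By the Cauchy--Schwarz inequality,
\[
 \E\sum_{i\in S}x_i\le r\,\E\sqrt{\abs U}+\frac m{m'}\,r\sqrt{m'}\le\frac{r\sqrt m}8 .
\]
Hence some $S$ has $\E\CVaR_\caD(x)\le\kappa/8\le\frac35\OPT-\kappa/6$.

\paragraph{Part (b).}
We may assume $\alpha<1$.
Let $\kappa=\frac1{10}\sqrt{(1-\alpha)/(\alpha T)}$, $K=\{x\in\R^2_{\ge0}:x_1+x_2\le1\}$, and
\[
 F(x;z)=\frac{\kappa x_1}{20}+\frac{zx_2}2,\qquad z\in\{0,1\}.
\]
Let $\Pr(z=0)$ be $\alpha$ under $\caD_0$ and $\alpha(1-\kappa)$ under $\caD_1$.
Then
\[
 \CVaR_{\caD_0}(x)=\frac{\kappa x_1}{20},\qquad\CVaR_{\caD_1}(x)=\frac{\kappa x_1}{20}+\frac{\kappa x_2}2,
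\]
and the optima are $\kappa/20$ and $\kappa/2$.
Let $u_j$ be the expectation of the output coordinate $x_2$ under $\caD_j$.
The Kullback--Leibler divergence of $\caD_1$ from $\caD_0$ is at most their $\chi^2$-divergence, which is $\alpha\kappa^2/(1-\alpha)=1/(100T)$.
By Pinsker's inequality, $\abs{u_0-u_1}\le\sqrt{1/200}<0.08$.

Since $x_1\le1-x_2$, the gap $\frac35\OPT-\E\CVaR(x)$ is at least $\frac\kappa{20}(u_0-0.4)$ under $\caD_0$ and at least $\frac\kappa2(0.5-0.9u_1)$ under $\caD_1$.
If $u_0\ge0.45$, the first is at least $\kappa/400$.
Otherwise $u_1\le0.53$, and the second is at least $\kappa/100$.

\paragraph{Part (c).}
Let $m=\lfloor n/k\rfloor\ge16$.
Take $k$ parts of size $m$ and capacity one, and make any remaining elements loops.
It suffices to prove the bound for each of the two terms of $\Delta$ separately.

For the first term, place two elements $1$ and $2$ in one part, and let $f(X;z)=\frac\kappa{20}\one[1\in X]+\frac z2\one[2\in X]$ with $\kappa$ and $z$ as in part (b).
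A portfolio matters only through the marginals of these two elements, which range over the set $K$ of part (b).
So that argument applies unchanged.

For the second term, let $L=\frac12\log_{10}m$ and $\kappa=\min\{1,kL/(10\alpha T)\}$.
Then $\kappa=\Omega(\min\{1,d/(\alpha T)\})$.
Hide an independent uniformly random element $o_j$ in each part $j$.
A sample is one of the following functions:
\begin{itemize}
\item with probability $1-\alpha$, the function $\one[X\ne\emptyset]$;
\item with probability $\alpha(1-\kappa)$, the zero function;
\item for each $j$, with probability $\alpha\kappa/k$, the function $\one[X\cap S\ne\emptyset]$, where $S$ contains $o_j$ and contains every other element of part $j$ independently with probability $1/10$.
\end{itemize}
The base $\{o_1,\dots,o_k\}$ has value $1$ except on the zero function, so $\OPT\ge\kappa$.
Let $\pi(i)$ be the marginal of element $i$ in the output portfolio $\caP$.
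These marginals sum to at most $1$ on each part.
Applying \eqref{eq:event} to the union of the last two cases gives
\[
 \CVaR_\caD(\caP)\le\frac\kappa k\sum_{j=1}^k\Bigl(\pi(o_j)+\frac1{10}\Bigr).
\]

Fix $j$, and let $M$ be the number of samples of the third kind that concern part $j$.
Then $\E M\le L/10$, so $\Pr(M>L)\le1/10$.
Condition on the kind and the part of every sample, and on all samples that concern other parts.
Let $Q$ be the law under which each of the remaining $M$ sets contains every element of part $j$ independently with probability $1/10$.
For every value of $o_j$, the true law of these sets has density at most $10^M$ with respect to $Q$.
So when $M\le L$, the conditional expectation of $\pi(o_j)$ is at most
\[
 \frac{10^M}m\,\E_Q\sum_{i\in\text{part }j}\pi(i)\le\frac1{\sqrt m}\le\frac14 .
\]
Therefore $\E\pi(o_j)\le0.35$, and some choice of $o_1,\dots,o_k$ has
$\E\CVaR_\caD(\caP)\le0.45\kappa\le\frac35\OPT-0.15\kappa$. \qed

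\end{document}
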